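# Self-tuning fast-feedback calibration with circuits of random depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast-feedback calibration corrects a control parameter after every shot of a probe circuit. Deep probes are sensitive, but they cannot tell a calibrated gate from one that is wrong by a whole fringe. We introduce a single-shot protocol that draws the circuit depth from a geometric distribution and updates the control and the mean depth together by one Möbius transformation. For a rotation angle that drifts by $\ell$ per shot, with depolarization $p$ per gate, we prove that it converges from any initial error to a root-mean-square error $O(\ell+p)$, without knowing $\ell$ or $p$. With a tuned gain its long-run mean-square error is $O(\ell^2+\ell p)$. This is optimal, whereas every fixed-depth protocol has error $\Omega(\ell)$. We also find the exact optimal constant for slow drift, attain the Heisenberg limit when the drift continues during the circuit, and extend the method to gate sets with noncommuting errors.

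## I. Introduction

The ideal control settings of a quantum processor change while it runs. Low-latency controllers can respond after each measurement. This raises two questions: how small can feedback keep the resulting error, and can it do so indefinitely without manual tuning?

Magann *et al.* [1] introduced fast-feedback protocols based on indefinite-outcome circuits (IOCs) and definite-outcome circuits (DOCs). Their main analytical result concerns a rotation angle that performs a random walk with step $\ell$. After linearizing the outcome probabilities, they find that the IOC protocol at depth $r$ has stationary variance $\ell/r$ at its best gain. The formula favors deep circuits, but those drive the loop out of the linear regime and onto false minima. Reference [1] documents this failure and proposes heuristics for scheduling the depth and gain. Its multi-parameter protocol is tested numerically.

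Other approaches leave the same gap. Robust phase estimation [2] resolves fringes rigorously for a constant phase. Gaussian filters adapt the depth online [3–5], and those of Refs. [3,4] use consistency checks to recover from failures. Shaped pulses widen the capture range of a single shot [6]. Linear-quadratic-Gaussian control is optimal when the observations are linear and Gaussian [7]. Calibration from detection events has local convergence and regret guarantees [8], and sharp regret rates for a static phase [9]. Lower bounds on tracking are known for noiseless [10] and noisy [11] sensors. We know of no earlier proof that a single-shot calibration loop attains the optimal long-run error once phase wrapping is included.

Here we give such a loop. It stores two real numbers and mixes IOC and DOC shots at random depths. We prove the following.

1. With one fixed setting, it converges from any initial error in logarithmically many shots and then stays within $O(\ell+p)$ of the target in root mean square (Theorem 1).
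2. The optimal long-run mean-square error is $\Theta(\ell^2+\ell p)$, and no fixed depth does better than order $\ell$ (Theorems 1 and 2).
3. For slow drift, the optimum is determined exactly, including its constant (Theorem 3).
4. If the angle diffuses by variance $\kappa$ per gate, the same loop attains the optimal error $\Theta(\kappa^{2/3})$ (Theorem 4).
5. A related loop stabilizes any number of amplifiable parameters of a gate set (Theorem 5).

Random evolution times are a known tool in phase estimation [13], and the Möbius geometry of Cauchy distributions is classical [14]. The consistency checks of Refs. [3,4] are the closest precedent for our use of DOC shots. Our new observation is that geometric depths make a single shot an unbiased measurement of a Möbius displacement, which lets us analyze the loop without linearizing it.

## II. Tuning and Drift Control with Random-Depth Circuits

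Section II A presents the protocol for a static error, and Sec. II B adds drift and state preparation and measurement (SPAM) errors. Sections II C and II D establish optimality, and Sec. II E treats several parameters. Proofs are in the Appendices. Throughout, $C$ denotes a positive constant that may change from line to line. It is absolute except in Sec. II E and App. E.

### A. Calibrating a rotation angle

As in Ref. [1], a gate $\mathsf G_x$ rotates a qubit by $\pi/2+\delta_t$ during shot $t$. Here $\delta_t=\eta_t-\theta_t$ is the difference between the control $\eta_t$ and its ideal value $\theta_t$, in units of angle. The coherent infidelity is

$$\mathcal I_t=\sin^2(\delta_t/2).$$

Each gate depolarizes with probability $p\le 1/2$, and we write $\lambda=1-p$. Depolarizing SPAM error leaves a visibility $v=1-p_{\rm SPAM}$.

A shot prepares $|0\rangle$, applies $\mathsf G_x^r$, and measures $\pm\sigma_z$ or $\pm\sigma_y$. The second basis is an addition to the circuits of Ref. [1]. Without it, the angles $\pm(\pi/2+\delta)$ are indistinguishable. Choosing the basis according to $r \bmod 4$ gives either a DOC, labeled $c=1$, or an IOC, labeled $c=i$. The outcome $z=\pm1$ has mean

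$$\mathbb E z=v\,\mathrm{Re}(\bar c\,\omega^r),\qquad \omega=\lambda e^{-i\delta}. \tag{1}$$

The protocol stores $\eta$ and a number $q\in[0,1)$, initially zero. It has a gain $g<1/9$ and a weight $0<\gamma\le2$. Each shot proceeds as follows.

1. Draw $r\ge1$ with probability $(1-q)q^{r-1}$, and draw $c\in\{1,i\}$ uniformly.
2. Run the circuit and form $\hat w=2\gamma(1+q)\,cz-q$.
3. Update
$$\zeta=\frac{q+g\hat w}{1+qg\hat w},\qquad q\leftarrow|\zeta|,\qquad \eta\leftarrow\eta+\arg\zeta . \tag{2}$$

Since $|\hat w|\le M:=1+4\gamma\le9$, the point $\zeta$ stays in the unit disk. If $\zeta=0$ we leave $\eta$ unchanged. For $q$ near one, an IOC shot moves $\eta$ by a step inversely proportional to the mean depth $1/(1-q)$. A DOC shot raises the mean depth when it succeeds and lowers it when it fails.

To see why this works, average Eq. (1) over $c$ and sum the geometric series over $r$:

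$$\mathbb E\hat w=\gamma v\,w-(1-\gamma v)\,q,\qquad w=\frac{\omega-q}{1-q\omega}. \tag{3}$$

For $\gamma v=1$, one shot is therefore an unbiased estimate of $w$. In the Poincaré disk, $w$ points along the geodesic from $q$ to $\omega$. This holds for every $\delta$, so there are no false minima.

Define

$$A=\frac1{1-q^2},\qquad U=A|\omega-q|^2,\qquad V=A|1-q\omega|^2=U+1-\lambda^2 .$$

Then $U=V|w|^2$. With $b=g\hat w$, direct substitution gives

$$\omega-\zeta=\frac{(1-q\omega)(w-b)}{1+qb},\qquad 1-|\zeta|^2=\frac{(1-q^2)(1-|b|^2)}{|1+qb|^2}.$$

The values just after the update are thus exactly

$$U^+=V\,\frac{|w-b|^2}{1-|b|^2},\qquad A^+=A\,\frac{|1+qb|^2}{1-|b|^2}. \tag{4}$$

For $\gamma v=1$, taking expectations yields

$$\mathbb E U^+\le\frac{(1-2g+M^2g^2)\,U+M^2g^2(1-\lambda^2)}{1-M^2g^2}. \tag{5}$$

This plays the role of the variance recursion of Ref. [1], but it is valid at every error and every depth.

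The quantity $U$ controls the infidelity. The distance from $\omega$ to the nonnegative real axis is at least $\lambda|\sin(\delta/2)|$, and $AV\ge(1+q)^{-2}\ge1/4$. Hence

$$\lambda^2\mathcal I\le U/A\le4UV,\qquad\text{so}\qquad \mathcal I\le16\,U(U+2p). \tag{6}$$

Without decoherence, Eq. (5) shows that any $g<1/M^2$ drives $\mathbb EU$ to zero exponentially in the number of shots. With decoherence, the target $\omega$ lies inside the disk, and the mean depth stops growing near $1/p$ without any prior knowledge of $p$.

### B. Drift mitigation and robustness to SPAM error

Now let the ideal value move between shots by $\xi_t=\theta_{t+1}-\theta_t$. We describe the drift by two numbers.

- It has *size* $\ell$ if $\mathbb E|\xi_t|^8\le(2\ell)^8$ for all $t$.
- It has *unpredictability* $\ell_0$ if, given the entire past, every guess misses $\xi_t$ (modulo $2\pi$) by at least $\ell_0$ with probability at least $1/2$.

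The value $\ell_0=0$ is always allowed. The steps may be biased or correlated, so linear ramps, Ornstein–Uhlenbeck processes and finite sums of them are included.

By a *random walk* we mean independent steps that are either $\pm\ell$ with equal probability, as in Ref. [1], or centered Gaussians with standard deviation $\ell$. We take $\ell\le1/2$. Both walks have unpredictability $\ell/2$.

**Theorem 1.** There is an absolute constant $g_0>0$ such that the following hold for every initial error.

**(a)** Take $\gamma=7/8$ and $g=g_0$. Suppose $v\ge0.9$, and allow arbitrary further errors that change the right side of Eq. (1) by at most $0.02$. For any drift with $p+\ell_0>0$ and all $t$,

$$\sqrt{\mathbb E\,\mathcal I_t}\le C\big(e^{-t/C}+B\big),\qquad B=p+\frac{\ell^2}{p+\ell_0}. \tag{7}$$

For a random walk, $B\le p+2\ell$.

**(b)** Suppose $v\ge1/2$ and the drift is a random walk with $\ell\le g_0p$. Take $\gamma=1/v$ and $g=\ell/p$. Then

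$$\limsup_{t\to\infty}\mathbb E\,\mathcal I_t\le C\,\ell p .$$

Part (a) uses no knowledge of the drift or the decoherence. Depolarization alone places the gate at diamond distance of order $p$ from its target. A random walk forces an angle error of order $\ell$, even for a controller that is told $\theta_{t-1}$ exactly. The total error in part (a) is therefore within a constant factor of that controller's.

The loop also recovers from jumps. If a jump of any size is added to one step, the bound $CB$ is restored after $O(\log[2+1/(p+\ell_0)])$ shots (App. A). No cap on the depth is needed.

For a random walk and $v\ge0.9$, using part (a) when $\ell>g_0p$ and part (b) otherwise gives

$$\limsup_{t\to\infty}\mathbb E\,\mathcal I_t\le C(\ell^2+\ell p). \tag{8}$$

### C. The optimal stationary error

A *single-qubit protocol* is one in which each shot prepares a qubit, applies the gate any number of times with arbitrary known unitaries in between, and measures. All choices may depend on earlier outcomes. Define

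$$F=\sup_{r\ge1}\,v^2r^2\lambda^{2r},\qquad \Lambda=\frac{\ell}{\sqrt F}+\frac{\ell^2}2 .$$

Since $\sqrt F\le v/(ep)$, we have $\Lambda\ge e\ell p/v+\ell^2/2$.

**Theorem 2.** Let the drift be a Gaussian random walk.

**(a)** Every single-qubit protocol has $\liminf_t4\,\mathbb E\,\mathcal I_t\ge\Lambda/(1+\Lambda)$.

**(b)** If every shot runs $\mathsf G_x^r$ with the same $r\ge2$, then $\mathbb E\,\mathcal I_t\to1/2$ for every update rule. If every shot has $r=1$, part (a) holds with $F=1$.

Part (a) shows that Eq. (8) is optimal up to a constant. Part (b) shows that the variance $\ell/r$ of Ref. [1] describes a metastable state when $r>1$, although that state can be very long-lived if $r\ell\ll1$. In the long run the best fixed depth has error of order at least $\ell$, and random depth improves on it by a factor of order $1/(\ell+p)$ or more.

For slow drift we can also remove the loss in the constant. We run the random-depth loop on a small fraction of the shots and use it to hold a fixed-depth IOC loop on the correct fringe. Cascaded atomic clocks divide the work in a similar way [15].

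**Theorem 3.** Fix $0<p\le1/2$ and $v\ge1/2$. For a Gaussian random walk,

$$\inf_{\text{single-qubit protocols}}\ \limsup_{t\to\infty}4\,\mathbb E\,\mathcal I_t=(1+o(1))\frac{\ell}{\sqrt F}\qquad(\ell\to0).$$

The supervised IOC loop attains this value from any initial error. It satisfies the same upper bound for the $\pm\ell$ walk.

For small $p$, the optimal mean-square angle error is thus approximately $e\ell p/v$. This is the linearized formula of Ref. [1], with the loss of contrast included and at the best depth. Theorem 3 shows that it can be sustained indefinitely and cannot be improved.

### D. Drift during a circuit

So far, following Ref. [1], we have frozen the drift during a shot. This is unrealistic for very deep circuits. We now measure time in gate durations and let $\theta$ take an independent Gaussian step of variance $\kappa\le1$ in each unit of time. A shot lasts $r+T_0$ units, where $T_0$ accounts for readout and reset. Write $\mathcal I(n)$ for the infidelity at time $n$.

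**Theorem 4.** Suppose $p\le\kappa^{1/3}$ and $T_0\le\kappa^{-1/3}$. The protocol of Theorem 1(a), under the same SPAM assumptions, satisfies

$$\limsup_{T\to\infty}\frac1T\sum_{n<T}\mathbb E\,\mathcal I(n)\le C\kappa^{2/3}.$$

Every protocol that uses the gate at most once per unit time, even with ancillas and entanglement, has $\mathbb E\,\mathcal I(n)\ge\kappa^{2/3}/24$ for all large $n$.

The exponent $2/3$ is that of the stochastic Heisenberg limit for optical phase tracking [10]. The same scale appears in estimating a diffusing Hamiltonian parameter [12]. Here one qubit attains it indefinitely, with no logarithmic loss and no knowledge of $\kappa$.

### E. Multi-parameter tuning and drift control

Let the gates depend smoothly on $\boldsymbol\Delta=\boldsymbol\eta-\boldsymbol\theta\in\mathbb R^m$. Choose finitely many *germs*, meaning short circuits that act as the identity at $\boldsymbol\Delta=0$. Let $e^{L(\boldsymbol\Delta)}$ be the direct sum of their unitary Pauli transfer matrices, restricted to traceless operators. It is an $N\times N$ orthogonal matrix, with

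$$L(\boldsymbol\Delta)=\sum_a\Delta_aL_a+O(|\boldsymbol\Delta|^2).$$

We assume that the $L_a$ are linearly independent. This is the amplificational completeness condition of gate set tomography [16]. The $L_a$ need not commute. For the two examples of Ref. [1], one can use $\{\mathsf G_x^4,(\mathsf G_x\mathsf G_y)^3\}$ and $\{\mathsf{CZ}^2\}$, respectively.

Write $\langle X,Y\rangle=\mathrm{Tr}(X^{\mathsf T}Y)/N$, and choose coordinates in which the $L_a$ are orthonormal. Germ $j$ depolarizes with probability $p_j$, and $p=\max_jp_j$. We suppose that $\boldsymbol\theta_t$ and $\boldsymbol\eta_0$ lie in a known ball of radius $R$ for all $t$.

The protocol stores $\boldsymbol\eta$ and a scale $\rho$, initially $2R$. Each shot proceeds as follows.

1. Draw a geometric depth $r$ with mean $1/\rho$. Draw uniformly one of the $N'$ entries $(\alpha,\beta)$ of the diagonal blocks.
2. Prepare a uniformly random member of an eigenbasis of the Pauli $P_\beta$, run the corresponding germ $r$ times, and measure $P_\alpha$. Let $z$ be the product of the outcome and the prepared eigenvalue.
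3. Let $\hat S$ have entry $N'z$ at $(\alpha,\beta)$ and zeros elsewhere. Set $\hat s_a=\langle L_a,\hat S\rangle$ and $\hat x=1-\langle I,\hat S\rangle$.
4. With $x_0=1/(8N)$, update
$$\boldsymbol\eta\leftarrow\boldsymbol\eta-g\rho\,\hat{\mathbf s},\qquad \rho\leftarrow\min\{2R,\ \rho\,[1+g(\hat x-x_0)]\},$$
and project $\boldsymbol\eta$ onto the ball.

Drift size and unpredictability are now measured in Euclidean distance.

**Theorem 5.** There are positive constants $R_0,\epsilon_0,g,C$, depending only on the germs, with the following property. Suppose $R\le R_0$ and $0<\max(p,\ell_0)\le R$, and suppose SPAM errors change each $\mathbb Ez$ by at most $\epsilon_0$. Then for all $t$,

$$\sqrt{\mathbb E|\boldsymbol\Delta_t|^2}\le C\big(e^{-t/C}+B\big),$$

with $B$ as in Eq. (7).

The allowed radius $R_0$ does not shrink as the circuits get deeper. Preparations and measurements may be built from the gates being calibrated, because this adds SPAM error of only $O(R+p)$. Any controller has $\mathbb E|\boldsymbol\Delta_t|^2\ge\ell_0^2/2$. When $\ell_0$ is comparable to $\ell$, the total error $O(\ell+p)$ is therefore again optimal in order.

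## III. Discussion

IOC and DOC shots supply the two components of a single displacement. The first says which way to move the control, and the second says whether the current depth can be trusted. Geometric depths make the combination exact, so the depth schedule and the step size follow from one update rule. The classical cost in the single-parameter case is one random depth and a few elementary operations per shot.

Our results are analytical, and we report no simulations. Apart from Theorem 3, the constants are not optimized, and the proven value of $g_0$ is conservative. Over a limited run with known drift and a good initial calibration, a well-tuned fixed-depth loop may do as well or better. The rate $\ell p$ requires knowledge of $\ell$, $p$ and $v$. Theorem 2 does not cover entangled probes, and Theorem 5 is confined to a fixed neighborhood of the ideal gates.

### A. Future work

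It would be useful to adapt the gain online, so that the rate $\ell p$ is reached with no prior information, and to find the optimal dependence on the number of parameters. We have also not addressed calibration from syndrome data [1,8], where a deep probe must be paid for in logical errors.

## Appendix A: Dynamic and stationary behavior

Here we prove Theorem 1. Let $\mathcal F_t$ be the history just before shot $t$, including $\theta_t$. Let $\mathcal G_t$ be the history after its update but before the drift step $\xi_t$. Write $\rho=1-q$, so that $1/(2\rho)\le A\le1/\rho$.

We use the norms $\|X\|_k=(\mathbb E|X|^k)^{1/k}$ with $k\le16$, and take $g\le g_0$ with $g_0$ sufficiently small. For $k\ge2$ and complex random variables with $\mathbb E[Z\mid Y]=0$, the smoothness of $L^k$ [17] gives

$$\|Y+Z\|_k^2\le\|Y\|_k^2+(k-1)\|Z\|_k^2. \tag{A1}$$

Indeed, $f(x)=\|Y+xZ\|_k^2$ has $f'(0)=0$, and $f''\le2(k-1)\|Z\|_k^2$ by Hölder's inequality.

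### 1. The update contracts

Suppose that, for some $\epsilon\le1/2$ and $V_0\ge0$,

$$\sqrt V\,\big|\mathbb E[\hat w\mid\mathcal F_t]-w\big|\le\epsilon\sqrt V+\sqrt{V_0}. \tag{A2}$$

In part (b), Eq. (3) gives this with $\epsilon=V_0=0$. In part (a), $\gamma v\ge0.7875$ and $|w+q|\le2$. The bias is then at most $2(1-\gamma v)+2\gamma\sqrt2\,(0.02)<1/2$, so we take $\epsilon=1/2$ and $V_0=0$.

Split $\sqrt V(w-g\hat w)=Y+Z$, where $Y$ is its conditional mean. Since $\sqrt V\le\sqrt U+\sqrt{2p}$,

$$|Y|\le(1-g/2)\sqrt U+g\big(\epsilon\sqrt{2p}+\sqrt{V_0}\big),\qquad |Z|\le18g\sqrt V .$$

Put $u=\|\sqrt U\|_k$. Convexity of the square gives

$$\|Y\|_k^2\le(1-g/2)u^2+2g\big(\epsilon\sqrt{2p}+\sqrt{V_0}\big)^2,$$

and $\|Z\|_k^2\le Cg^2(u^2+p)$. Equations (4) and (A1), with $1-|b|^2\ge1-81g^2$, now yield

$$(u^+)^2\le(1-g/4)\,u^2+Cg\big[(\epsilon^2+g)p+V_0\big]. \tag{A3}$$

### 2. The depth stays bounded

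Let $S=\mathbb E_r\,\omega^r=\rho\omega/(1-q\omega)$. Then

$$|S|\le\min\Big\{1,\ \frac\rho p,\ \frac{\rho}{|\sin(\delta/2)|}\Big\}.$$

The last bound holds because the distance from $1$ to the ray through $\omega$ is at least $|\sin(\delta/2)|$. In both parts of the theorem,

$$\mathbb E[\mathrm{Re}\,\hat w\mid\mathcal F_t]\le-q+2\gamma v|S|+0.035 .$$

The right side is at most $-1/20$ when $\rho\le p/C$.

In part (a) we can also use the drift. The values $q_t$ and $\eta_t-\theta_{t-1}$ are fixed by $\mathcal G_{t-1}$, so unpredictability gives $\mathbb E[\,|S|\mid\mathcal G_{t-1}]\le1/2+\pi\rho/\ell_0$. As $\gamma v\le7/8$,

$$\mathbb E[\mathrm{Re}\,\hat w\mid\mathcal G_{t-1}]\le-0.09+\rho+2\pi\rho/\ell_0 .$$

This is at most $-1/20$ when $\rho\le\ell_0/C$.

Set $A_*=C/(p+\ell_0)$ in part (a) and $A_*=C/p$ in part (b), with $C$ large. Whenever $A\ge A_*$, we have $q\ge1/2$ and $\mathbb E[\mathrm{Re}\,\hat w\mid\mathcal G_{t-1}]\le-1/20$. For $1\le n\le8$, Eq. (4) gives

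$$(A^+/A)^n\le1+2nqg\,\mathrm{Re}\,\hat w+Cg^2 .$$

Treating the cases $A\ge A_*$ and $A<A_*$ separately, we obtain

$$\mathbb E[A_{t+1}^n\mid\mathcal G_{t-1}]\le(1-g/40)A_t^n+CgA_*^n. \tag{A4}$$

Since $A_0=1$, it follows that $\|A_t\|_n\le CA_*$ for all $t$.

### 3. Adding the drift

A drift step multiplies $\omega$ by $e^{i\xi_t}$ and leaves $q$ unchanged.

For part (a), take $k=4$. The triangle and Hölder inequalities give

$$u_{t+1}\le u_t^++\|\xi_t\|_8\,\big\|\sqrt{A_{t+1}}\big\|_8\le u_t^++C\ell\sqrt{A_*}.$$

Use $(x+y)^2\le(1+g/8)x^2+(1+8/g)y^2$ and Eq. (A3) with $g=g_0$. This gives $u_{t+1}^2\le(1-g_0/8)u_t^2+CB$. As $u_0\le1$, we conclude that $u_t^2\le e^{-t/C}+CB$. Equation (6) implies

$$\|\mathcal I_t\|_{k/4}\le16\,(u_t^4+2pu_t^2), \tag{A5}$$

and Eq. (7) follows.

A jump determined by the past leaves the unpredictability, and hence Eq. (A4), intact. Just after the jump, $U\le4A$ gives $u^2\le CA_*$. Restarting the recursion there proves the recovery time stated in Sec. II B.

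For part (b), take $k=4$ or $k=12$. We use only that the steps are independent and symmetric, with variance $\ell^2$ and $\|\xi\|_k\le C\ell$. Then $|\mathbb Ee^{i\xi}-1|\le\ell^2/2$ and $\|e^{i\xi}-\mathbb Ee^{i\xi}\|_k\le C\ell$. Applying Eq. (A1) to the drift step gives

$$u_{t+1}^2\le\big(u_t^++C\ell^2/\sqrt p\big)^2+C\ell^2/p .$$

Combining this with Eq. (A3) as before,

$$\limsup_tu_t^2\le C\Big(gp+\frac{\ell^2}{gp}+\frac{\ell^4}{g^2p}\Big),$$

which is at most $C\ell$ for $g=\ell/p$. Since $\ell\le p$, Eq. (A5) yields

$$\limsup_t\|\mathcal I_t\|_{k/4}\le C\ell p. \tag{A6}$$

The case $k=4$ is part (b). ∎

## Appendix B: Lower bounds

We use the van Trees method [18]. Related arguments appear in Ref. [11] for drifting signals and in Ref. [9] for periodic losses.

Fix $\theta_0$ and the protocol's random seed. Let $P$ be the joint density of $\theta_1,\dots,\theta_t$ and the outcomes preceding time $t$. For real numbers $h_j$ with $h_0=0$ and $h_t=1$, define

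$$\Sigma=\sum_jh_j\,\partial_{\theta_j}\ln P,\qquad J=\mathbb E\Sigma^2 .$$

Integration by parts gives $\mathbb E[\Sigma\sin\delta_t]=\mathbb E\cos\delta_t=1-2\mathbb E\mathcal I_t$. Since $\sin^2\delta\le4\mathcal I$, the Cauchy–Schwarz inequality yields

$$1-4\mathbb E\mathcal I_t\le(1-2\mathbb E\mathcal I_t)^2\le4J\,\mathbb E\mathcal I_t .$$

Thus

$$4\,\mathbb E\,\mathcal I_t\ge\frac1{1+J}. \tag{B1}$$

Given the drift path, the score of the outcomes has mean zero. So $J$ is the sum of a contribution from the drift and one from the outcomes.

**Theorem 2(a).** After $r$ gates, the Bloch vector has a length at most $v\lambda^r$ that does not depend on $\theta$. Its derivative is perpendicular to it and has length at most $rv\lambda^r$. The Fisher information of any measurement is at most the square of this length [19], and so at most $F$. Scores from different shots are martingale differences. Therefore

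$$J\le\frac1{\ell^2}\sum_{j=1}^t(h_j-h_{j-1})^2+F\sum_{j=1}^{t-1}h_j^2 .$$

For $j\ge1$, take $h_j=\mu^{t-j}$ with $\mu=1/(1+\ell\sqrt F)$. As $t\to\infty$, the right side tends to

$$\frac{(1-\mu)^2/\ell^2+F\mu^2}{1-\mu^2}=\frac1\Lambda ,$$

and Eq. (B1) proves the claim. If $F=\infty$, take $h_j=0$ for $j<t$, which gives $J=1/\ell^2\le1/\Lambda$.

**Theorem 2(b).** For $r=1$, each shot has Fisher information at most one, and the argument above applies.

For $r\ge2$, the outcome distribution depends on the steps only through their residues modulo $2\pi/r$. Conditioned on these residues, the steps are independent of each other and of the outcomes. Hence

$$|\mathbb Ee^{i\delta_t}|\le\beta^t,\qquad\beta=\mathbb E\,\big|\mathbb E[e^{i\xi}\mid\xi\bmod2\pi/r]\big| .$$

The Gaussian density is positive everywhere, so $e^{i\xi}$ is not determined by the residue and $\beta<1$. Thus $\mathbb E\mathcal I_t=(1-\mathbb E\cos\delta_t)/2\to1/2$.

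**Lower bound in Theorem 4.** Let $t$ now count gate durations, and let $n_0=\lceil\kappa^{-1/3}\rceil\le t$. Take $h_j=\max\{0,1-(t-j)/n_0\}$. The drift contributes $1/(\kappa n_0)\le\kappa^{-2/3}$ to $J$.

To bound the other contribution, purify the protocol and the noise. Each gate has generator $\sigma_x/2$, so the derivative of the final state along $h$ has norm at most $\frac12\sum_jh_j\le n_0/2$. The Fisher information is at most four times its square [19], which is at most $n_0^2\le4\kappa^{-2/3}$. Equation (B1) gives $4\mathbb E\mathcal I\ge\kappa^{2/3}/6$. ∎

## Appendix C: The supervised IOC loop

The lower bound in Theorem 3 is Theorem 2(a). For the upper bound, let $r_*$ attain the supremum defining $F$. Fix an integer $n\ge2$ and a half-width $0<d\le1/(2r_*)$. In this appendix, $O(\cdot)$ refers to $\ell\to0$ with $n,d,p,v$ fixed, and errors are represented in $[-\pi,\pi]$.

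On every $n$th shot, run the protocol of Theorem 1(b) with its own control value $\tilde\eta$ and drift size $\ell\sqrt n$. On the other shots, run the IOC of depth $r_*$ and update $\eta\leftarrow\eta+\ell z$. After every shot, move $\eta$ to the nearest point of the arc $[\tilde\eta-d,\tilde\eta+d]$.

Let $\tilde\delta=\tilde\eta-\theta$. By Eq. (A6) with $k=12$, we have $\mathbb E\tilde\delta^6=O(\ell^3)$ at all late supervisor shots. At any other time, $\tilde\delta$ differs from its value at the next supervisor shot by at most $n$ drift steps. Markov's inequality therefore gives

$$\Pr(|\tilde\delta_t|>d)=O(\ell^3)\qquad\text{for all large }t .$$

Errors are bounded, so these events contribute $O(\ell^3)$ to each estimate below.

If $|\tilde\delta_{t+1}|\le d$, the arc contains $\theta_{t+1}$. Since $d<\pi/3$, moving to the arc cannot increase the circular distance to $\theta_{t+1}$. On an IOC shot we thus have

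$$\mathbb E\delta_{t+1}^2\le\mathbb E(\delta_t+\ell z-\xi_t)^2+O(\ell^3).$$

If $|\tilde\delta_t|\le d$, then $|\delta_t|\le2d$. Using $x\sin x\ge x^2(1-x^2/6)$,

$$\mathbb E[\delta_tz\mid\mathcal F_t]=-v\lambda^{r_*}\delta_t\sin(r_*\delta_t)\le-\sqrt F\,(1-r_*^2d^2)\,\delta_t^2 .$$

Hence each IOC shot satisfies

$$\mathbb E\delta_{t+1}^2\le\big[1-2\ell\sqrt F(1-r_*^2d^2)\big]\mathbb E\delta_t^2+2\ell^2+O(\ell^3).$$

Each supervisor shot satisfies $\mathbb E\delta_{t+1}^2\le\mathbb E\delta_t^2+\ell^2+O(\ell^3)$. Iterating over periods of $n$ shots gives

$$\limsup_t\mathbb E\delta_t^2\le(1+O(\ell))\,\frac n{n-1}\,\frac{\ell}{\sqrt F\,(1-r_*^2d^2)} .$$

Finally, $4\mathcal I\le\delta^2$. Letting $n\to\infty$ and $d\to0$ slowly enough as $\ell\to0$ proves the theorem. ∎

## Appendix D: Drift during a circuit

Here we prove the upper bound in Theorem 4. Set $\sigma=\kappa^{1/3}$. Let $\delta_t$ be the error at the first gate of shot $t$. Define $w$, $S$ and $U=V$ using $\omega=e^{-i\delta_t}$, that is, as if $\lambda=1$.

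### 1. One shot

The extra phase accumulated over $r$ gates is Gaussian with variance $\kappa\sum_{j<r}j^2$. Averaging over it replaces $\omega^r$ in Eq. (1) by $D(r)\omega^r$, where

$$D(r)=\lambda^r\exp[-\kappa(r-1)r(2r-1)/12].$$

This function is nonincreasing, with $D(0)=1$ and $1-D(r)\le\min\{1,pr+\kappa r^3/6\}\le2\sigma r$.

Let $S_D=\mathbb E_r[D(r)\omega^r]$. Summation by parts gives

$$(1-q\omega)(S-S_D)=\rho\,\omega\sum_{r\ge1}[D(r-1)-D(r)]\,(q\omega)^{r-1}.$$

The modulus of the right side is at most $\rho\,\mathbb E_r[1-D(r)]\le\min\{\rho,2\sigma\}$. Therefore $\sqrt V|S-S_D|\le\sqrt{2\sigma}$, and Eq. (A2) holds with $\epsilon=1/2$ and $V_0=8\sigma$.

Also, $|S_D|\le\rho\sum_rD(r)\le C\rho/\sigma$. So Eq. (A4) holds, conditioned on $\mathcal F_t$, with $A_*=C/\sigma$.

Given $r$, the total drift $\xi$ during the shot is Gaussian with variance $\kappa(r+T_0)$. Moreover $\mathbb E_r\,r^j\le j!\,(2A)^j$ and $A^+\le4A$. Conditioned on $\mathcal F_t$, this gives

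$$\big\|\xi\sqrt{A^+}\big\|_8\le C\sqrt\sigma\,(1+\sigma A_t).$$

Equation (A3) with $k=8$, the triangle inequality and convexity now yield

$$\mathbb E[V_{t+1}^4\mid\mathcal F_t]\le(1-1/C)V_t^4+C\sigma^4\big[1+(\sigma A_t)^8\big].$$

Define $\Psi=(V/\sigma)^4+K(\sigma A)^8$, with $K$ a large absolute constant. Adding Eq. (A4) with $n=8$, we obtain

$$\mathbb E[\Psi_{t+1}\mid\mathcal F_t]\le(1-1/C)\Psi_t+C. \tag{D1}$$

### 2. The time average

Let $N_T\le T$ be the number of shots that begin before time $T$. The event $\{t<N_T\}$ belongs to $\mathcal F_t$, so summing Eq. (D1) gives

$$\mathbb E\sum_{t<N_T}\Psi_t\le C(\Psi_0+\mathbb EN_T). \tag{D2}$$

By Eq. (6), $\mathcal I_t\le4V_t^2$. The conditional expectation of the infidelity accumulated during shot $t$ is therefore at most

$$\mathbb E_r\big[(r+T_0)\big(2\mathcal I_t+\kappa(r+T_0)\big)\big]\le C\sigma(1+\Psi_t).$$

The expected total up to time $T$ is then at most $C\sigma(\Psi_0+\mathbb EN_T)$.

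It remains to bound $\mathbb EN_T$. Since $AV\ge1/4$, every $K'\ge1$ satisfies

$$1\le K'\sigma A+(4/K')^4\Psi .$$

Sum this over $t<N_T$ and apply Eq. (D2), with $K'$ large enough to absorb the resulting multiple of $\mathbb EN_T$. Using $A_t\le\mathbb E[r_t\mid\mathcal F_t]$, we find

$$\mathbb EN_T\le C\sigma\,\mathbb E\sum_{t<N_T}r_t+C\Psi_0 .$$

The sum is at most $T+r_{N_T-1}$, and $(\mathbb Er_{N_T-1})^2\le\sum_{t<T}\mathbb Er_t^2\le CT/\sigma^2$ by Eq. (A4). Hence $\mathbb EN_T\le C\sigma T+o(T)$. The accumulated infidelity is at most $C\sigma^2T+o(T)$, as claimed. ∎

## Appendix E: Several parameters

Here we prove Theorem 5. Constants may depend on the germs. Put $\tau=\epsilon_0+R$ and

$$V=|\boldsymbol\Delta|^2/\rho+2\rho\ \ge\ |\boldsymbol\Delta| .$$

### 1. The mean signal

Up to $O(\epsilon_0)$, the mean $\mathbb E\hat S$ is a function of $L$ in each block. For an eigenvalue $i\phi$ of $L$ in block $j$, the corresponding eigenvalue is

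$$\frac{\rho}{(1-p_j)^{-1}e^{-i\phi}-1+\rho}=\frac\rho{\bar\rho-i\phi}+O(R),\qquad\bar\rho=\rho+p_j .$$

The estimate holds because the two denominators differ by $O(p_j^2+\phi^2)$, while $|\bar\rho-i\phi|^2\ge p_j^2+\phi^2$ and $p_j,|\phi|=O(R)$.

Summing over the $N$ eigenvalues, define

$$x=1-\frac1N\sum\frac{\rho\bar\rho}{\bar\rho^2+\phi^2},\qquad y=\frac1N\sum\frac{\phi^2}{\bar\rho^2+\phi^2}.$$

Since $\sum_a\Delta_aL_a=L+O(R|\boldsymbol\Delta|)$, we get

$$\mathbb E\hat x=x+O(\tau),\qquad\boldsymbol\Delta\cdot\mathbb E\hat{\mathbf s}=\rho y+O(\tau|\boldsymbol\Delta|).$$

Term by term, $x\ge0$ and $x-y\le p/\rho$. We also claim that

$$x\ge4x_0\quad\text{whenever}\quad|\boldsymbol\Delta|\ge\rho\ \text{ or }\ \rho\le p. \tag{E1}$$

In the first case, the mean of $\phi^2$ is $|\boldsymbol\Delta|^2(1+O(R))$, so some pair $\pm\phi$ has $|\phi|\ge\rho/\sqrt2$. Each of these two terms in the sum for $x$ is at most $\rho/(2|\phi|)\le1/\sqrt2$, and every other term is at most one. Thus $x\ge(2-\sqrt2)/N>4x_0$. In the second case, the terms from the noisiest germ are at most $1/2$.

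### 2. Contraction

The projection cannot increase $|\boldsymbol\Delta|$. The cap on $\rho$ cannot increase $V$, because $V$ increases with $\rho$ when $\rho\ge2R\ge|\boldsymbol\Delta|$. It therefore suffices to bound the value $V^+$ before these two operations:

$$V^+=V+g\Big[-2\boldsymbol\Delta\cdot\hat{\mathbf s}+(\hat x-x_0)\big(2\rho-|\boldsymbol\Delta|^2/\rho\big)\Big]+O(g^2V).$$

In particular, $|V^+-V|\le CgV$. Taking expectations,

$$\mathbb EV^+-V\le g\Big[2p-2x_0\rho-(x-x_0)|\boldsymbol\Delta|^2/\rho+C(\tau+g)V\Big].$$

If $|\boldsymbol\Delta|\ge\rho$, the middle two terms sum to at most $-x_0V$, by Eq. (E1). Otherwise they sum to at most $-x_0\rho\le-x_0V/3$. For small $\tau$ and $g$, we conclude that $\mathbb EV^+\le(1-gx_0/4)V+2gp$. Together with $|V^+-V|\le CgV$, this gives

$$\mathbb E(V^+)^2\le(1-gx_0/4)V^2+Cgp^2. \tag{E2}$$

### 3. Depth and drift

Suppose $\rho_t\le\max(p,\ell_0)\le R$, so that the cap is inactive for small $g$. Unpredictability and Eq. (E1) give $\mathbb E[x\mid\mathcal G_{t-1}]\ge2x_0$. Hence $\mathbb E[\hat x-x_0\mid\mathcal G_{t-1}]\ge x_0/2$, and

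$$\mathbb E[\rho_{t+1}^{-4}\mid\mathcal G_{t-1}]\le(1-gx_0)\rho_t^{-4}.$$

In every case $\rho_{t+1}\ge(1-Cg)\rho_t$. As in Eq. (A4), it follows that $\|1/\rho_t\|_4\le C/(p+\ell_0)$ for all $t$.

Finally, a drift step increases $\sqrt V$ by at most $|\boldsymbol\xi_t|/\sqrt{\rho_{t+1}}$. Let $u_t=\|\sqrt{V_t}\|_4$. Equation (E2) and Hölder's inequality give

$$u_{t+1}\le(1-1/C)\,u_t+C\sqrt p+\frac{C\ell}{\sqrt{p+\ell_0}} .$$

Since $V_0\le6R$, we obtain $u_t^2\le C(e^{-t/C}+B)$. The theorem follows from $\sqrt{\mathbb E|\boldsymbol\Delta_t|^2}\le u_t^2$. ∎
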